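\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}
\allowdisplaybreaks

\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\e}{\varepsilon}
\newcommand{\pa}{\partial}
\newcommand{\cC}{\mathcal C}
\newcommand{\cK}{\mathcal K}
\newcommand{\cN}{\mathcal N}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\dv}{div}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Def}[Thm]{Definition}
\theoremstyle{remark}
\newtheorem{Rem}[Thm]{Remark}

\title[Compactly Supported Breathers]{Compactly Supported Breathers of Every Period for Nonlinear Klein--Gordon Equations ($N\geq2$)}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider the real Klein--Gordon equation with constant coefficients
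\[
u_{tt}-\Delta u+mu+\beta|u|^{q-2}u=f(u),\qquad (t,x)\in\R\times\R^N,
\]
where $N\geq2$, $m\geq0$, $\beta>0$, $1<q<2$, and $f$ is superlinear and subcritical, for instance $f(u)=|u|^{p-2}u$ with $2<p<2^*$. We prove that for every $T>0$ there are infinitely many breathers of minimal period $T$. They are classical solutions with compact and connected support. Thus strongly localized breathers exist in all dimensions $N\geq2$ for a class of autonomous equations that contains explicit powers and is stable under perturbation of $f$. The solutions are rigidly rotating rings of $k$ bumps, with $k$ large. They do not radiate, because a dead core covers the region where the profile equation is not elliptic. The proof combines a two-parameter minimax with polarization and moving planes, and needs no uniqueness or nondegeneracy for the limit problem.
\end{abstract}

\maketitle

\noindent{\small{\bf Keywords:} Breathers; Klein--Gordon equation; Sublinear absorption; Dead cores; Rotating waves.}

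\section{Introduction}

This paper is concerned with breathers of the equation
\begin{equation}\label{eq}
u_{tt}-\Delta u+mu+\beta|u|^{q-2}u=f(u),\qquad (t,x)\in\R\times\R^N,
\end{equation}
where $N\geq2$, $m\geq0$, $\beta>0$ and $1<q<2$. A \emph{breather} is a real-valued, non-stationary solution which is periodic in time and localized in space. It is \emph{strongly localized} if $u(t,\cdot)$ is square integrable. Equation \eqref{eq} belongs to the family of relativistic scalar field equations
\begin{equation}\label{gen}
u_{tt}-\Delta u=g(u),
\end{equation}
in which a breather represents a lump of energy that oscillates forever without emitting waves.

The classical example is the breather of the sine-Gordon equation on the line, and it is exceptional. The nonlinearity excites all multiples of the basic frequency. The high ones lie in the continuous spectrum of the linearized equation and normally carry energy away. For $N=1$, nonexistence and rigidity results in this direction were obtained in \cite{SK,Ki,De,BMW,KMM}, and recently in \cite{GGSZ}; see also \cite{KM}. Moreover, by the results of Coron \cite{Co} and of Pyke and Sigal \cite{PS}, a finite mass $-g'(0)$ imposes a lower bound on the period. Breathers reappear if the coefficients depend on $x$ in such a way that the harmonics fall into spectral gaps \cite{BCLS,HR,HOR}. They also exist for a vector-valued curl-curl equation with radial coefficients \cite{PR}.

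For $N\geq2$, Scheider \cite{Sc} constructed breathers of the cubic Klein--Gordon equation in $\R^3$, and Mandel and Scheider \cite{MS} treated more general equations with localized coefficients. These solutions are only weakly localized. Mandel and Scheider point out that it is ``entirely unclear'' whether strongly localized breathers exist when $N\geq2$, and Mandel \cite{Ma} excluded those of quasimonochromatic form for smooth nonlinear $g$. The only exception that we know in the literature is the logarithmic nonlinearity $g(u)=u\log u^2$, for which separation of variables gives Gaussian ``pulsons'' \cite{MV,Bo}. Explicit compactly supported breathers are known for the signum-Gordon equation, but in dimension one \cite{AKT}. All these examples in the autonomous case rest on an exact formula for one particular $g$. In a different direction, K\"ubler and Weth \cite{KW} constructed rotating waves in a ball with Dirichlet conditions. Their solutions are confined by the boundary and do not extend to solutions in $\R^N$.

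We show that a sublinear term, however small, produces strongly localized breathers in every dimension $N\geq2$, with no restriction on the period. Let $2^*=\frac{2N}{N-2}$ if $N\geq3$, and $2^*=\infty$ if $N=2$. Our hypothesis on $f$ reads as follows.

\smallskip
\noindent{\bf ($\mathbb F$):} $f\in C^1(\R)$, $f(0)=0$, and there are $2<\mu\leq p<2^*$ and $C_0>0$ such that
\[
f(\tau)\geq C_0^{-1}\tau^{p-1},\qquad (\mu-1)f(\tau)\leq \tau f'(\tau)\leq C_0\tau^{p-1}\qquad\text{for }\tau>0 .
\]

This holds for $f(u)=|u|^{p-2}u$. It is preserved if one adds to $f$ any $h\in C^1$ with $h(0)=0$ and $\sup_{\tau>0}\tau^{2-p}|h'(\tau)|$ small. We write $F(\tau)=\int_0^\tau f$ and
\[
\mathcal E(u)=\int_{\R^N}\Big(\frac12u_t^2+\frac12|\nabla u|^2+\frac m2u^2+\frac\beta q|u|^q-F(u)\Big)dx .
\]

\begin{Thm}\label{th1}
Let $N\geq2$, $m\geq0$, $\beta>0$, $1<q<2$, and assume $(\mathbb F)$. For every $T>0$, equation \eqref{eq} has a sequence of nonnegative solutions $u_k\in C^2(\R\times\R^N)$ with the following properties:
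\begin{enumerate}
\item[(i)] $u_k$ is periodic in $t$ with minimal period $T$;
\item[(ii)] $u_k(t,\cdot)$ vanishes outside a bounded set independent of $t$, and $\{u_k(t,\cdot)>0\}$ is connected;
\item[(iii)] $\mathcal E(u_k)\to+\infty$ as $k\to\infty$.
\end{enumerate}
\end{Thm}

For example, the equation $u_{tt}-\Delta u+u+\beta|u|^{q-2}u=u^3$ in $\R^3$ has compactly supported breathers of all periods, for each $\beta>0$ and $1<q<2$. To our knowledge, Theorem \ref{th1} is the first result in the literature that gives finite-energy breathers of \eqref{gen} for a whole class of nonlinearities.

To describe the solutions we need some notation. Fix $T>0$ and set
\[
n=N-1,\qquad \T=\R/T\mathbb Z,\qquad Z=\R^n\times\T,\qquad \e_k=\frac{2\pi}{kT}.
\]
Write $x=(r\cos\theta,r\sin\theta,x'')$ with $x''\in\R^{N-2}$. For $\e=\e_k$, $v\in(0,1)$ and a function $U=U(y,s)$ on $Z$, consider
\begin{equation}\label{ansatz}
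u(t,x)=U\Big(r-\frac v\e,\ x'',\ \frac\theta\e-t\Big).
\end{equation}
This is a pattern with $k$-fold symmetry that rotates with angular velocity $\e$, and $v$ is its speed on the circle $r=v/\e$. It is $T$-periodic in $t$. Theorem \ref{th1} is a consequence of the next statement.

\begin{Thm}\label{th2}
Under the assumptions of Theorem \ref{th1}, there are constants $0<v_1<v_2<1$, $W>0$, $c_*>0$ and $k_0\in\mathbb N$ such that for each $k\geq k_0$ equation \eqref{eq} has a solution $u_k$ of the form \eqref{ansatz}, with $v=v_k\in(v_1,v_2)$ and $U=U_k$. The profile $U_k\in C^2(Z)$ is nonnegative, is supported in $[-W,W]^n\times\T$, and has minimal period $T$ in $s$. The set $\{U_k>0\}$ is connected and contains a circle $\{\xi\}\times\T$. Moreover,
\[
\mathcal E(u_k)=k\,c_*\big(1+v_k^2+o(1)\big)\qquad\text{as }k\to\infty .
\]
\end{Thm}

Thus $u_k$ has a dead core, in the sense of \cite{PSe}, which contains everything outside a tube of fixed width around a large circle. This cannot happen without the sublinear term.

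\begin{Thm}\label{th3}
Assume $(\mathbb F)$, and suppose that $\beta=0$ or $q\geq2$. Then every nonnegative time-periodic $C^2$ solution of \eqref{eq} which vanishes for large $|x|$, uniformly in $t$, is identically zero.
\end{Thm}

\begin{Rem}
Solutions with disjoint supports can be added. Hence \eqref{eq} also has compactly supported quasi-periodic solutions with any prescribed finite set of basic periods. On the other hand, our method uses $N\geq2$, $\beta>0$ and the focusing term $f$. It says nothing about $N=1$, about the case $f=0$, or about breathers with non-compact support when $\beta=0$.
\end{Rem}

The main obstacle is that the equation for $U$ changes type. It is elliptic inside the light cylinder $\e r<1$ and hyperbolic outside, where the radiation lives. We therefore solve a Dirichlet problem in a tube inside the light cylinder, and then show that the solution does not feel the wall of the tube, so that it can be extended by zero. Dead cores have been used in \cite{GGZ} to remove the singular interaction between the components of ring-shaped solutions of an elliptic system. Here they remove the hyperbolic region.

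A dead core is not enough, since a rotating ring will in general be pushed against the wall. The tension of the ring has to balance the centrifugal force. We achieve this by treating the speed $v$ as an additional unknown of the variational problem. As in Wei and Yan \cite{WY}, the number $k$ of bumps is the large parameter. When $k\to\infty$ we obtain a limit functional of $(v,U)$ with a two-dimensional linking geometry. A strict upper bound for the minimax level keeps $v$ away from the speed of light.

Neither uniqueness nor nondegeneracy is known for the limit problem. A critical point might even consist of two rings that press against opposite walls. To avoid such states, we use polarization, as in \cite{BS,VS}, to move almost optimal surfaces close to the cone of symmetric decreasing functions. We then show by moving planes, in the spirit of \cite{GNN,BN,CEF,SZ}, that all critical points near this cone belong to it. A local deformation argument of the type used in \cite{BJ} transfers the result to finite $k$.

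Section \ref{sec:2} sets up the problem in a tube and proves the dead core and extension lemmas. Section \ref{sec:3} contains the estimates for the limit problem. In Section \ref{sec:4} we define the minimax level and isolate its symmetric critical points. The theorems are proved in Section \ref{sec:5}. Some inequalities and a reflection lemma are collected in the Appendix.

\section{Preliminaries}\label{sec:2}

Multiplying $u$ by a constant preserves $(\mathbb F)$, so we may assume $\beta=1$. As we look for nonnegative solutions, we set $f=0$ on $(-\infty,0]$. Let
\[
g(\tau)=f(\tau)-m\tau-|\tau|^{q-2}\tau,\qquad G(\tau)=\int_0^\tau g .
\]
By $(\mathbb F)$, the function $\tau^{1-\mu}f(\tau)$ is nondecreasing on $(0,\infty)$, and $0\leq\mu F(\tau)\leq\tau f(\tau)\leq C\tau_+^p$. Also,
\begin{equation}\label{onesided}
g(\tau)-g(\tau')\leq C\tau^{p-2}(\tau-\tau')\qquad\text{for }0\leq\tau'\leq\tau,
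\end{equation}
and there is $\tau_0>0$ such that
\begin{equation}\label{small}
g\text{ is nonincreasing on }[0,\tau_0],\qquad g(\tau)\leq-\tfrac12\tau^{q-1}\ \text{ on }[0,\tau_0].
\end{equation}
The letters $c,C$ denote positive constants that may change from line to line and may depend on $N,m,q,f,T$.

Put
\[
w=\e r=v+\e y_1,\qquad a(w)=w^{-2}-1 .
\]
The function \eqref{ansatz} solves \eqref{eq} exactly where
\begin{equation}\label{profile}
-\frac1w\dv_y(w\nabla_yU)-a(w)U_{ss}=g(U).
\end{equation}
From now on $\e\in[0,1]$ is a free parameter. For $W\geq1$ let
\[
D_W=(-W,W)^n,\qquad \Sigma_W=D_W\times\T,\qquad X_W=H^1_0(\Sigma_W),\qquad \|U\|=\|\nabla U\|_2 .
\]
Elements of $X_W$ are extended by zero to $Z$, and $Q_R(\xi)=(\xi+[-R,R]^n)\times\T$. We always assume that $0<w<1$ on $\overline{\Sigma}_W$. Define
\begin{align*}
I_\e(v,U)&=\int_{\Sigma_W}w\Big(\frac12|\nabla_yU|^2+\frac12a(w)U_s^2-G(U)\Big),\\
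E(U)&=\int_{\Sigma_W}\big(|\nabla U|^2+mU^2+|U|^q+U_+^p\big).
\end{align*}
The functional $I_\e$ is of class $C^1$. The equation $\pa_UI_\e=0$ is the weak form of \eqref{profile} in $\Sigma_W$, and
\[
\pa_vI_\e(v,U)=\int_{\Sigma_W}\Big(\frac12|\nabla_yU|^2-\frac12(w^{-2}+1)U_s^2-G(U)\Big).
\]
With $\nu=(2+\mu)/2\in(2,\mu)$, assumption $(\mathbb F)$ gives
\begin{equation}\label{AR}
I_\e-\frac1\nu\pa_UI_\e[U]\geq c\int_{\Sigma_W}w\big(|\nabla_yU|^2+a(w)U_s^2+mU^2+|U|^q+U_+^p\big),
\end{equation}
with $c$ independent of $v,\e,W$. If $w$ takes values in a compact interval $K\subset(0,1)$, then $|\pa_vI_\e|\leq CE(U)$. Since $\|U\|^2\leq E(U)$, we deduce from \eqref{AR} that
\begin{equation}\label{AR2}
E(U)+|\pa_vI_\e(v,U)|\leq C_K\big(|I_\e(v,U)|+\|\pa_UI_\e(v,U)\|^2\big),
\end{equation}
where $C_K$ does not depend on $\e$ or $W$.

In the next three lemmas, $w$ takes values in $K$ on $\Sigma_W$, and $U\in X_W$ satisfies $\pa_UI_\e(v,U)=0$.

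\begin{Lem}\label{reg}
We have $U\geq0$ and $U\in W^{2,\ell}(\Sigma_W)$ for all $\ell<\infty$. The norm of $U$ in $C^{1,1/2}(\overline\Sigma_W)$ is bounded in terms of $K$ and an upper bound for $E(U)$, independently of $\e$ and $W$.
\end{Lem}

\begin{proof}
Testing with $\min\{U,0\}$ gives $U\geq0$. Reflect $U$ oddly and $w$ evenly across the faces of $D_W$. The reflected function solves a uniformly elliptic equation in divergence form on $Z$, with Lipschitz coefficients and with right-hand side bounded by $C(1+|U|^{p-1})$. Its $H^1$ norm on unit balls is controlled by $E(U)$. As $p<2^*$, the claim follows from the usual iteration of the interior $W^{2,\ell}$ estimates \cite[Theorem 9.11]{GT}.
\end{proof}

\begin{Lem}\label{dead}
There is $\eta_K\in(0,\tau_0]$, independent of $\e$ and $W$, such that if $U\leq\eta_K$ in $B_1(y_0)\times\T$, then $U(y_0,\cdot)=0$.
\end{Lem}

\begin{proof}
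Let $\gamma=2/(2-q)$, so that $\gamma-2=\gamma(q-1)>0$, and put $b(y)=\eta|y-y_0|^\gamma$. If $\eta=\eta_K$ is small, then in $B_1(y_0)\cap D_W$
\[
\frac1w\dv_y(w\nabla b)\leq\eta\gamma\Big(\gamma+n-2+\frac1{\min K}\Big)|y-y_0|^{\gamma-2}\leq\frac12b^{q-1}.
\]
The function $\phi=(U-b)_+$ vanishes on the boundary of $(B_1(y_0)\cap D_W)\times\T$. Testing with $\phi$ on this set and using \eqref{small}, we get
\[
\int w\big(|\nabla_y\phi|^2+a(w)\phi_s^2\big)\leq-\frac12\int w\,(U^{q-1}-b^{q-1})\phi\leq0 .
\]
Hence $U\leq b$, and $b(y_0)=0$.
\end{proof}

\begin{Lem}\label{wall}
Suppose that $\e\,\pa_vI_\e(v,U)=0$, and that $U$ vanishes outside $Q_R(\xi)$ for some $\xi\in\R^n$ and $R<W$. Then the extension of $U$ by zero belongs to $C^2(Z)$ and solves \eqref{profile} in a neighborhood of $\overline\Sigma_W$.
\end{Lem}

\begin{proof}
Let $e(w,U,\nabla U)$ be the integrand of $I_\e$. The equation gives
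\[
\pa_{y_i}e=\e\,\delta_{1i}\,\pa_we+\dv_y(wU_{y_i}\nabla_yU)+\pa_s\big(wa(w)U_{y_i}U_s\big).
\]
We integrate over $\Sigma_W$, as Lemma \ref{reg} allows. On the boundary, $U=0$ and $\nabla U$ is normal. Therefore
\[
\frac12\int_{\{y_i=W\}}w|\nabla U|^2-\frac12\int_{\{y_i=-W\}}w|\nabla U|^2=-\e\,\delta_{1i}\,\pa_vI_\e(v,U)=0 .
\]
Since $R<W$, the function $U$ vanishes near one of these two faces. So $\nabla U=0$ on both, for every $i$. The extension by zero thus lies in $W^{2,\ell}(Z)$ and solves \eqref{profile} almost everywhere near $\overline\Sigma_W$, where the equation is elliptic. Since $g(U)$ is H\"older continuous, Schauder theory gives $U\in C^2$.
\end{proof}

\section{The Limit Problem}\label{sec:3}

In this section $\e=0$, so $w\equiv v$. We write $a=a(v)$ and $U(s)=U(\cdot,s)$. Let $Y$ be the set of nonnegative, compactly supported functions in $H^1(\R^n)$. For $u\in H^1(\R^n)$ with compact support, set
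\begin{gather*}
V(u)=\int_{\R^n}\Big(\frac12|\nabla u|^2-G(u)\Big),\qquad A(u)=\int_{\R^n}\big(|\nabla u|^2+mu^2+|u|^q\big),\\
P(u)=A(u)-\int_{\R^n}uf(u).
\end{gather*}
Note that $V\leq A$. By Lemma \ref{fiber},
\[
V_*:=\inf_{u\in Y\setminus\{0\}}\ \max_{t\geq0}V(tu)>0 .
\]
With $M(U)=\int_ZU_s^2$, we have
\begin{equation}\label{I0}
I_0(v,U)=v\Big(\int_\T V(U(s))\,ds+\frac a2M(U)\Big),\qquad v\,\pa_vI_0=I_0-\frac{M(U)}v .
\end{equation}
If $\pa_UI_0(v,U)=0$, then testing with $\chi(s)U_s$ for arbitrary smooth $\chi$ shows that
\begin{equation}\label{ham}
h:=V(U(s))-\frac a2\|U_s(s)\|_2^2\quad\text{is independent of }s,\qquad Th=\frac{I_0}v-aM(U).
\end{equation}
The number $h$ plays the role of the tension of the ring.

\subsection{A Family of Test Functions}
Functions independent of $s$ lead to the level $vTV_*$, which tends to $TV_*$ as $v\to1$. A modulation in $s$ does strictly better.

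\begin{Lem}\label{test}
There are $0<b_0<b_1<TV_*$, $\rho\in(0,1)$, $\tau_1>0$, a radial nonincreasing $u_0\in Y$ and a continuous function $\alpha:(0,1)\to[0,\frac12]$ such that the following holds whenever $\operatorname{supp}u_0\subset D_W$. The functions
\[
U_{v,\tau}(y,s)=\tau\Big(1+\alpha(v)\cos\frac{2\pi s}T\Big)u_0(y)
\]
satisfy, for all $v\in(0,1)$ and $\tau\geq0$,
\[
I_0(v,U_{v,\tau})\leq b_1,\qquad I_0(v,U_{v,\tau_1})<0,\qquad E(U_{v,\tau_1})>1 .
\]
Moreover, $I_0(\frac12,U)\geq b_0$ for all $U\in X_W$ with $E(U)=\rho$.
\end{Lem}

\begin{proof}
Let $\delta\in(0,1)$. By Schwarz symmetrization and multiplication by a constant, there is a radial nonincreasing $u_0\in Y$ with $P(u_0)=0$ and $V_*\leq V(u_0)\leq V_*+\delta$. Since
\[
\Big(\frac12-\frac1\mu\Big)A(u_0)\leq V(u_0)\leq A(u_0),
\]
we have $A(u_0)\geq V_*$ and, by \eqref{sob}, $\|u_0\|_2\leq C$. Lemma \ref{fiber} gives $V(tu_0)\leq V(u_0)-c(t-1)^2$ for $t\geq0$. Inserting this in \eqref{I0}, we find $c_1,C_1>0$, independent of $\delta$ and $\alpha$, such that
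\[
I_0(v,U_{v,\tau})\leq v\Big(TV(u_0)-c_1(\tau-1)^2-\big(c_1-C_1a(v)\big)\tau^2\alpha(v)^2\Big).
\]
Choose $v'<v''<1$ with $C_1a(v')\leq c_1/2$. Take $\alpha=0$ on $(0,v']$ and $\alpha=\frac12$ on $[v'',1)$. As $a$ is decreasing, for all $v$ we get
\[
I_0(v,U_{v,\tau})\leq v\Big(TV(u_0)-c_1(\tau-1)^2-\frac{c_1}2\tau^2\alpha(v)^2\Big).
\]
Since $(\tau-1)^2+\tau^2/8\geq1/9$, the right-hand side is at most
\[
b_1:=\max\{v''TV(u_0),\ TV(u_0)-c_1/9\},
\]
and $b_1<TV_*$ if $\delta$ is small. The conditions at $\tau_1$ hold for $\tau_1$ large.

Finally, if $E(U)=\rho<1$, then $\|U\|_p^p\leq C\rho^{p/2}$ by \eqref{sob}. Hence $I_0(\frac12,U)\geq\rho/4-C\rho^{p/2}$. Take $\rho$ small and $b_0=\rho/8$.
\end{proof}

Fix $b_2\in(b_1,TV_*)$.

\subsection{Estimates for the Speed}

\begin{Lem}\label{speed}
There are $0<v_1<\frac12<v_2<1$, independent of $W$, with the following property. If $\pa_UI_0(v,U)=0$ and $b_0\leq I_0(v,U)\leq b_2$, then
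\[
\pa_vI_0(v,U)>0\ \text{ when }v\leq v_1,\qquad \pa_vI_0(v,U)<0\ \text{ when }v\geq v_2 .
\]
\end{Lem}

\begin{proof}
By \eqref{AR},
\begin{equation}\label{bd}
\int_\T\big(A(U(s))+\|U(s)\|_p^p\big)ds\leq\frac Cv .
\end{equation}

(i) Let $v\leq\frac12$. Denote by $\bar U$ the mean of $U$ in $s$, and let $\phi=U-\bar U$. Test the equation with $\phi$, and use \eqref{onesided}, \eqref{bd} and \eqref{thin}. As $a^{-1/2}$ is comparable to $v$, we obtain
\begin{align*}
\int\big(|\nabla_y\phi|^2+a\phi_s^2\big)&=\int\big(g(U)-g(\bar U)\big)\phi\leq C\|U\|_p^{p-2}\|\phi\|_p^2\\
&\leq Cv^{-1+\frac2p}\,v^{2-n+\frac{2n}p}\int\big(|\nabla_y\phi|^2+a\phi_s^2\big).
\end{align*}
The total exponent of $v$ is $2-N+2N/p>0$. So $\phi=0$ for small $v$. Then $M(U)=0$, and $v\,\pa_vI_0=I_0>0$ by \eqref{I0}.

(ii) Suppose that $v_2$ does not exist. Then there is a sequence of triples $(v,W,U)$ as in the statement with $v\to1$ and $\pa_vI_0\geq0$. We omit the index. Along this sequence $a\to0$, and $M(U)\leq b_2$ by \eqref{I0}. By \eqref{ham} we may assume that
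\[
h\to h_0,\qquad 0<h_0<V_* .
\]

Divide $\T$ into arcs of a fixed length $\delta\leq1$. By \eqref{bd}, one of them, say $S$, satisfies
\begin{equation}\label{arc}
\frac1\delta\int_S\big(A(U(s))+\|U(s)\|_p^p\big)ds\leq C .
\end{equation}
Take $\chi\in C^1_c(S)$ with $0\leq\chi\leq2/\delta$, $|\chi'|\leq C/\delta^2$ and $\int\chi=1$. Write $\langle\,\cdot\,\rangle=\int\chi(s)\,(\cdot)\,ds$ and $\bar u=\langle U\rangle\in Y$. Note that $\|U\|_{L^2(Z)}\leq C$ by \eqref{bd}. From \eqref{ham}, and by testing the equation with $\chi U$, we get
\[
\langle V(U)\rangle=h+\frac a2\big\langle\|U_s\|_2^2\big\rangle\to h_0,\qquad \langle P(U)\rangle=-a\int_ZU_s(\chi U)_s\to0 .
\]
Let $\psi$ be as in Lemma \ref{fiber}, and fix $t_1>1$ with $\psi(t_1)=2$. Since $A\geq V$, inequality \eqref{fib} yields
\begin{equation}\label{avg}
\langle V(tU)\rangle\leq h_0\big(1-\psi(t)\big)+o(1)\qquad\text{uniformly for }t\in[0,t_1].
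\end{equation}

Next we compare $U$ with $\bar u$. Let $\zeta$ be the function on $\R^n\times(0,1)$ obtained from $U-\bar u$ by rescaling $S$ to $(0,1)$. For $s,s'\in S$ we have $\|U(s)-U(s')\|_2^2\leq\delta M(U)$. Hence $\|\zeta\|_2^2\leq C\delta$. Also $\|\nabla\zeta\|_2\leq C$, by \eqref{arc} and $M(U)\leq b_2$. Thus \eqref{sob} gives
\[
\big\langle\|U-\bar u\|_p^p\big\rangle^{1/p}\leq C\|\zeta\|_p\leq C\delta^{(1-\vartheta)/2}.
\]
All terms of $V$ other than $-\int F$ are convex. So Jensen's and H\"older's inequalities and \eqref{arc} imply, for $t\leq t_1$,
\[
V(t\bar u)\leq\langle V(tU)\rangle+\Big\langle\int_{\R^n}\big(F(tU)-F(t\bar u)\big)\Big\rangle\leq\langle V(tU)\rangle+C\delta^{(1-\vartheta)/2}.
\]
Choose first $\delta$ small, and then go far enough along the sequence. By \eqref{avg} we obtain $V(t_1\bar u)<0$ and $\max_{[0,t_1]}V(t\bar u)<V_*$. This contradicts Lemma \ref{fiber}.
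\end{proof}

From now on $K=[v_1/2,(1+v_2)/2]$.

\subsection{The Size of Symmetric Solutions}
By a \emph{half-space} we mean a subset $H$ of $Z$ of one of the forms
\[
\{y_i>\lambda\},\qquad\{y_i<\lambda\},\qquad H_\lambda=\{\lambda<s<\lambda+T/2\}.
\]
We denote by $\sigma_H$ the reflection $y_i\mapsto2\lambda-y_i$ in the first two cases, and $s\mapsto2\lambda-s$ in the third.

\begin{Def}
A function $U\geq0$ has \emph{center} $z=(\xi,s_0)\in Z$ if $U\leq U\circ\sigma_H$ a.e.\ in $H$ for every half-space $H$ with $z\notin\overline H$. Let $\cC$ be the set of nonnegative $U\in X_W$ that have a center in $\overline\Sigma_W$, and $\cC_0$ the set of those with center $(0,0)$.
\end{Def}

For continuous $U$, this means that in each variable separately $U$ is even about the center and nonincreasing in the distance from it. The set $\cC$ is closed in $X_W$ for $L^2$ convergence, and $U_{v,\tau}\in\cC_0$.

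\begin{Lem}\label{size}
There is $R>1$, independent of $W$, such that the following holds. If $v\in K$, $U\in\cC$ has center $(\xi,s_0)$, $\pa_UI_0(v,U)=0$ and $|I_0(v,U)|\leq b_2$, then $U=0$ outside $Q_R(\xi)$.
\end{Lem}

\begin{proof}
By \eqref{AR2} and Lemma \ref{reg}, $\int U^q$ and the Lipschitz constant of $U$ are bounded independently of $W$. Suppose that $U(y,s)>\eta_K$ at a point outside $Q_{R-1}(\xi)$. By monotonicity, $U>\eta_K$ on the segment from $(\xi,s)$ to $(y,s)$. So $U\geq\eta_K/2$ in a tube of fixed radius around this segment, and $\int U^q\geq c(R-1)$. This is impossible if $R$ is large. Hence $U\leq\eta_K$ outside $Q_{R-1}(\xi)$, and Lemma \ref{dead} applies at every point outside $Q_R(\xi)$.
\end{proof}

We now fix $W\geq R+2$ with $\operatorname{supp}u_0\subset D_W$, and write $X=X_W$.

\section{Minimax Problem}\label{sec:4}

\subsection{A Penalized Functional}
Let $d>0$ be small and $J=(v_1-d,v_2+d)$, so that $\overline J$ lies in the interior of $K$. Fix a convex function $\kappa\in C^1(J)$ that vanishes on $[v_1,v_2]$ and tends to $+\infty$ at both ends of $J$. By convexity, $|\kappa'|\geq\kappa/d$. Choose $\e_0>0$ such that $w\in K$ on $\Sigma_W$ for $v\in J$ and $\e\leq\e_0$. For $0\leq\e\leq\e_0$ define
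\[
\Phi_\e(v,U)=I_\e(v,U)-\kappa(v),\qquad(v,U)\in J\times X .
\]
As $\e\to0$, both $\Phi_\e-\Phi_0$ and its derivative tend to zero uniformly on bounded subsets of $J\times X$.

If $|\Phi_\e|\leq b_2$ and $\|\Phi_\e'\|\leq1$ at $(v,U)$, then \eqref{AR2} gives
\[
\kappa(v)/d\leq|\kappa'(v)|\leq1+C_K\big(b_2+\kappa(v)+1\big).
\]
The constant $C_K$ does not depend on $d$. We may therefore fix $d$ so small that, using \eqref{AR2} once more,
\begin{equation}\label{apriori}
|\Phi_\e(v,U)|\leq b_2,\ \ \|\Phi_\e'(v,U)\|\leq1\quad\Longrightarrow\quad\kappa(v)\leq b_2-b_1,\ \ \|U\|\leq C_2,
\end{equation}
with $C_2$ independent of $\e$.

\begin{Lem}\label{PS}
Let $\e_j\to\e$ in $[0,\e_0]$, $|\Phi_{\e_j}(v_j,U_j)|\leq b_2$ and $\Phi'_{\e_j}(v_j,U_j)\to0$. Then a subsequence of $(v_j,U_j)$ converges in $J\times X$ to a critical point of $\Phi_\e$.
\end{Lem}

\begin{proof}
By \eqref{apriori}, $v_j$ stays in a compact subset of $J$ and $U_j$ is bounded. Along a subsequence, $v_j$ converges, and $g(U_j)$ converges in $X^*$ because $p<2^*$. The linear operators $X\to X^*$ associated with the quadratic part of $I_{\e_j}(v_j,\cdot)$ are uniformly coercive and converge in norm. Hence $U_j$ converges in $X$.
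\end{proof}

Choose $v^-<v_1$ and $v^+>v_2$ in $J$ with $\kappa(v^\pm)\geq b_1$. Let
\[
\mathcal R=[v^-,v^+]\times[0,\tau_1],\qquad \gamma_0(v,\tau)=(v,U_{v,\tau}).
\]
By Lemma \ref{test}, $\Phi_0\circ\gamma_0\leq b_1$ on $\mathcal R$ and $\Phi_0\circ\gamma_0\leq0$ on $\pa\mathcal R$. Define
\[
\Gamma=\{\gamma=(\gamma^1,\gamma^2)\in C(\mathcal R,J\times X)\mid\gamma=\gamma_0\text{ on }\pa\mathcal R\},\qquad c_*=\inf_{\gamma\in\Gamma}\max_{\mathcal R}\Phi_0\circ\gamma .
\]

\begin{Lem}\label{level}
We have $b_0\leq c_*\leq b_1$. Every critical point $(v,U)$ of $\Phi_0$ at the level $c_*$ satisfies
\[
v_1<v<v_2,\qquad I_0(v,U)=c_*,\qquad M(U)=Th=vc_* .
\]
\end{Lem}

\begin{proof}
The upper bound comes from $\gamma_0$. For $\gamma\in\Gamma$, the Poincar\'e--Miranda theorem gives a zero of $(\gamma^1-\frac12,\,E(\gamma^2)-\rho)$ in $\mathcal R$. At that point $\Phi_0\circ\gamma\geq b_0$.

At a critical point, $I_0=c_*+\kappa(v)\in[b_0,b_2]$ by \eqref{apriori}, and $\pa_vI_0=\kappa'(v)$. Now $\kappa'\leq0$ for $v\leq v_1$ and $\kappa'\geq0$ for $v\geq v_2$. So Lemma \ref{speed} forces $v_1<v<v_2$. Then $I_0=c_*$ and $\pa_vI_0=0$, and the last identities follow from \eqref{I0} and \eqref{ham}.
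\end{proof}

\subsection{Polarization of Surfaces}
Let $\mathsf d(U)$ be the $L^2$ distance from $U$ to $\cC$. This is a Lipschitz function on $X$, and it vanishes exactly on $\cC$.

\begin{Lem}\label{pol}
For every $\gamma\in\Gamma$ and $\delta>0$ there is $\tilde\gamma\in\Gamma$ with $\Phi_0\circ\tilde\gamma\leq\Phi_0\circ\gamma$ and $\mathsf d(\tilde\gamma^2)\leq\delta$ on $\mathcal R$.
\end{Lem}

\begin{proof}
Replacing $\gamma^2$ by its positive part does not increase $\Phi_0$, so we may assume $\gamma^2\geq0$. For a half-space $H$ with $(0,0)\notin\overline H$, the polarization of $U\geq0$ is
\[
U^H=\min\{U,U\circ\sigma_H\}\ \text{ in }H,\qquad U^H=\max\{U,U\circ\sigma_H\}\ \text{ in }Z\setminus H .
\]
We use its standard properties; see \cite{BS,VS}. It maps nonnegative elements of $X$ into $X$ and is nonexpansive in $L^2$. It preserves $\int|\nabla_yU|^2$, $\int U_s^2$ and $\int G(U)$, so it is continuous in $X$ and preserves $\Phi_0$. It fixes every element of $\cC_0$. Hence it maps surfaces of $\Gamma$ with $\gamma^2\geq0$ into $\Gamma$, and it never increases the $L^2$ distance to $\cC_0$.

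We claim that finitely many polarizations bring a given $U\geq0$ within $\delta/2$ of $\cC_0$. Let $\mathcal O$ be the $L^2$ closure of the set of all iterated polarizations of $U$. It is bounded in $X$, compact in $L^2$, and invariant under polarization. Let $U^*$ maximize $\int\varrho\,U$ over $\mathcal O$, where $\varrho=e^{-|y|^2}(2+\cos\frac{2\pi s}T)$. For each $H$ as above, $\varrho\circ\sigma_H>\varrho$ in $H$, and
\[
0\geq\int_Z\varrho\,\big((U^*)^H-U^*\big)=\int_H(\varrho\circ\sigma_H-\varrho)\,(U^*-U^*\circ\sigma_H)_+ .
\]
So $U^*\in\cC_0$, and the claim follows.

Now take a finite $\delta/2$-net of $\gamma^2(\mathcal R)$ in $L^2$, and apply the claim to its elements one after another. The composition of all the polarizations used gives $\tilde\gamma$.
\end{proof}

\subsection{Isolation of the Symmetric Critical Points}
Set
\[
\cK=\{(v,U)\in J\times\cC\mid\Phi_0(v,U)=c_*,\ \Phi_0'(v,U)=0\}.
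\]

\begin{Lem}\label{near}
Let $\e_j\to0$, where $\e_j=0$ is allowed. Let $(v_j,U_j)$ be critical points of $\Phi_{\e_j}$ that converge in $J\times X$ to $(v,U)\in\cK$, and let $(\xi,s_0)$ be a center of $U$. Then $U_j\to U$ uniformly, and for large $j$:
\begin{enumerate}
\item[(i)] $v_j\in(v_1,v_2)$, and the extension of $U_j$ by zero is a $C^2$ solution of \eqref{profile};
\item[(ii)] $\{U_j>0\}$ is connected and contains $\{\xi\}\times\T$;
\item[(iii)] $U_j$ has minimal period $T$ in $s$.
\end{enumerate}
\end{Lem}

\begin{proof}
Uniform convergence follows from Lemma \ref{reg}.

(i) By Lemma \ref{level}, $v_j\in(v_1,v_2)$ for large $j$. Hence $\pa_vI_{\e_j}(v_j,U_j)=0$. By Lemma \ref{size}, $U=0$ outside $Q_R(\xi)$, so $U_j\leq\eta_K$ there. Lemma \ref{dead} gives $U_j=0$ outside $Q_{R+1}(\xi)$, and Lemma \ref{wall} applies.

(ii) If $U(\xi,s)=0$ for some $s$, then $U(s)\equiv0$ by monotonicity, and \eqref{ham} gives $h\leq0$. This contradicts Lemma \ref{level}. Therefore
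\[
\eta=\tfrac12\min\{\tau_0,\min_sU(\xi,s)\}>0 .
\]
The set $\{U>\eta\}$ contains $\{\xi\}\times\T$, and its slices are star-shaped about $\xi$. So it is connected. For large $j$,
\[
\{U_j\geq\tau_0\}\subset\{U>\eta\}\subset\{U_j>0\}.
\]
Each component of $\{U_j>0\}$ contains a local maximum point of $U_j$. There $g(U_j)\geq0$, so $U_j>\tau_0$ by \eqref{small}. Thus every component meets $\{U>\eta\}$, and there is only one.

(iii) Suppose that $U$ has a period $T'\in(0,T/2]$. By monotonicity, $U(y,\cdot)$ is constant on $[s_0,s_0+T']$, hence on $\T$. This is impossible, as $M(U)=vc_*>0$. If $U_j$ has a period in $(0,T)$, then it has one in $[T/3,T/2]$. If this happened for infinitely many $j$, the same would be true for $U$.
\end{proof}

\begin{Prop}\label{iso}
There is $\delta_0>0$ such that every critical point $(v,U)$ of $\Phi_0$ at the level $c_*$ with $\mathsf d(U)\leq\delta_0$ belongs to $\cK$.
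\end{Prop}

\begin{proof}
Otherwise there are critical points $(v_j,U_j)\notin\cK$ at the level $c_*$ with $\mathsf d(U_j)\to0$. By Lemma \ref{PS} we may assume that they converge to some $(v,U)\in\cK$. Lemma \ref{near} applies to this sequence, and also to the constant sequence $(v,U)$. So Lemma \ref{reflect} is available for $U$ and, when $j$ is large, for $U_j$. We use the word \emph{strict} as in that lemma, and show that $U_j$ has a center.

Fix a large $j$ and $1\leq i\leq n$. The set of $\lambda$ for which $\{y_i>\lambda\}$ is strict for $U_j$ is open, by Lemma \ref{reflect}(ii). It contains all large $\lambda$ and no very negative $\lambda$. Let $(\xi_i^j,\infty)$ be its unbounded component. At $\lambda=\xi_i^j$ the weak inequality holds by continuity, but the half-space is not strict. By Lemma \ref{reflect}(i), $U_j$ is even in $y_i$ about $\xi_i^j$. In particular $|\xi_i^j|\leq W$, and the half-spaces $\{y_i<\lambda\}$ with $\lambda<\xi_i^j$ are strict as well.

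Now consider the variable $s$. Let $(\xi,s_0)$ be a center of $U$, and put $\lambda_0=s_0+T/4$. The function $U$ is not even about $\lambda_0$, since otherwise it would have period $T/2$. So $H_{\lambda_0}$ is strict for $U$, and hence for $U_j$ when $j$ is large. Let $(\lambda_j^-,\lambda_j^+)$ be the maximal interval containing $\lambda_0$ on which $H_\lambda$ is strict for $U_j$. The opposite half-spaces $H_\lambda$ and $H_{\lambda+T/2}$ cannot both be strict, so $\lambda_j^+-\lambda_j^-\leq T/2$. As before, $U_j$ is even about both endpoints. Therefore $2(\lambda_j^+-\lambda_j^-)$ is a period of $U_j$, and Lemma \ref{near}(iii) gives $\lambda_j^+=\lambda_j^-+T/2$.

We conclude that $U_j$ has center $(\xi^j,\lambda_j^-)$. So $(v_j,U_j)\in\cK$, a contradiction.
\end{proof}

\section{Proof of Main Theorems}\label{sec:5}

We first show that critical points near the cone exist for all small $\e$.

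\begin{Prop}\label{pert}
For every sufficiently small $\eta>0$ there is $\e(\eta)>0$ such that, for $0\leq\e\leq\e(\eta)$, the functional $\Phi_\e$ has a critical point $(v,U)$ with
\[
|\Phi_\e(v,U)-c_*|\leq2\eta,\qquad\mathsf d(U)\leq\delta_0 .
\]
\end{Prop}

\begin{proof}
By Lemma \ref{PS}, Proposition \ref{iso} and \eqref{apriori}, there are $\omega_0>0$ and $\eta_0>0$, with $3\eta_0<\min\{b_0,b_2-b_1\}$, such that
\begin{equation}\label{grad}
\|\Phi_0'(v,U)\|\geq2\omega_0\quad\text{if }|\Phi_0(v,U)-c_*|\leq3\eta_0\text{ and }
\begin{cases}\delta_0/2\leq\mathsf d(U)\leq\delta_0,\ \text{ or}\\ \|U\|>C_2 .\end{cases}
\end{equation}
Let $L$ be the Lipschitz constant of $\mathsf d$ on $X$. Take $\eta\leq\eta_0$ so small that
\begin{equation}\label{eta}
8\eta/\omega_0<\min\{1,\delta_0/(2L)\}.
\end{equation}
By Lemma \ref{pol}, there is $\gamma\in\Gamma$ with $\Phi_0\circ\gamma\leq c_*+\eta$ and $\mathsf d(\gamma^2)\leq\delta_0/4$. Put $\rho_1=\max\{C_2,\max_{\mathcal R}\|\gamma^2\|\}$ and
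\begin{align*}
\cN&=\{(v,U)\in J\times X\mid\mathsf d(U)\leq\delta_0,\ \|U\|\leq\rho_1+2\},\\
\cN'&=\{(v,U)\in J\times X\mid\mathsf d(U)<\delta_0/2,\ \|U\|<\rho_1+1\}.
\end{align*}
Choose $\e(\eta)\leq\e_0$ such that $|\Phi_\e-\Phi_0|\leq\eta/2$ and $\|\Phi_\e'-\Phi_0'\|\leq\omega_0$ on $\cN$ for $\e\leq\e(\eta)$.

Suppose that $\Phi_\e$ has no critical point in $\cN\cap\{|\Phi_\e-c_*|\leq2\eta\}$. By Lemma \ref{PS}, $\|\Phi_\e'\|\geq\omega_\e$ on this set, for some $\omega_\e>0$. On the set of regular points there is a locally Lipschitz vector field $\mathcal Y$ with
\[
\|\mathcal Y\|\leq1,\qquad \Phi_\e'[\mathcal Y]\leq-\tfrac12\|\Phi_\e'\|;
\]
see \cite[Lemma 2.2]{Wi}. Let $\chi:\R\to[0,1]$ be Lipschitz, with $\chi=0$ on $(-\infty,c_*-2\eta]$ and $\chi=1$ on $[c_*-\eta,\infty)$. Consider the flow
\[
\dot z=\chi(\Phi_\e(z))\,\mathcal Y(z),\qquad z(0)\in\gamma(\mathcal R)\subset\cN' .
\]
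Points with $\Phi_\e\leq c_*-2\eta$ do not move, and these include $\gamma(\pa\mathcal R)$. Along any other orbit, $|\Phi_\e-c_*|\leq2\eta$. While such an orbit lies in $\cN\setminus\cN'$, estimate \eqref{grad} gives
\[
\frac d{dt}\Phi_\e(z)\leq-\frac{\omega_0}2\|\dot z\| .
\]
Its total length in $\cN\setminus\cN'$ is therefore at most $8\eta/\omega_0$. By \eqref{eta}, it cannot reach the boundary of $\cN$. Nor can $v$ approach an end of $J$, because $\kappa=I_\e-\Phi_\e$ stays bounded. So the flow exists for all positive times and remains in $\cN$.

At time $6\eta/\omega_\e$, all orbits lie in $\{\Phi_\e\leq c_*-\eta\}$. We obtain a surface in $\Gamma$ on which $\Phi_0\leq c_*-\eta/2$. This contradicts the definition of $c_*$.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{th2} and Theorem \ref{th1}}]
Choose $\eta_k\to0$ so slowly that $\e_k\leq\e(\eta_k)$ for all large $k$. Let $(v_k,U_k)$ be the critical point of $\Phi_{\e_k}$ given by Proposition \ref{pert}. By Lemma \ref{PS} and Proposition \ref{iso}, every subsequence has a further subsequence converging to a point of $\cK$. Consequently the conclusions of Lemma \ref{near} hold for all large $k$, with $\xi$ depending on $k$. By Lemma \ref{level}, we also have
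\[
I_{\e_k}(v_k,U_k)\to c_*,\qquad M(U_k)-v_kc_*\to0 .
\]

Define $u_k$ by \eqref{ansatz}. It is well defined, because $\theta\mapsto\theta+2\pi$ changes $s$ by $kT$. Its support lies in the region $\e_kr\in K$, away from the axis. Near this support, $u_k$ is a $C^2$ solution of \eqref{eq}, since $U_k$ solves \eqref{profile}. Elsewhere $u_k=0$, which is also a solution. The periods of $u_k$ in $t$ are the periods of $U_k$ in $s$, so the minimal period is $T$.

The set $\{u_k(t,\cdot)>0\}$ is a $k$-fold cyclic covering of the connected open set $\{U_k>0\}$. The latter contains $\{\xi\}\times\T$, whose preimage is a single circle. Hence $\{u_k(t,\cdot)>0\}$ is connected.

Finally, $dx=w\,dy\,ds$, and $s$ runs over $k$ periods. Therefore
\[
\mathcal E(u_k)=k\Big(I_{\e_k}(v_k,U_k)+\int_{\Sigma_W}w\,(\pa_sU_k)^2\Big)=k\,c_*\big(1+v_k^2+o(1)\big).
\]
Undoing the normalization $\beta=1$ only multiplies $c_*$ by a positive constant.
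\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{th3}}]
The solution $u$ is bounded and nonnegative, and $\beta=0$ or $q\geq2$. So $u_{tt}-\Delta u\geq-Cu$. Its mean $\bar u\geq0$ over one period thus satisfies $-\Delta\bar u+C\bar u\geq0$ in $\R^N$. Since $\bar u$ vanishes somewhere, the strong maximum principle gives $\bar u\equiv0$. Hence $u\equiv0$.
\end{proof}

\appendix
\section{Basic Estimates}

\begin{Lem}
On each of the domains $\R^n$, $Z$ and $\R^n\times(0,1)$ there are $C>0$ and $\vartheta\in(0,1)$ such that, for $U\in H^1\cap L^q$,
\begin{equation}\label{sob}
\|U\|_p\leq C\|U\|_{H^1}^{\vartheta}\|U\|_2^{1-\vartheta},\qquad\|U\|_{H^1}\leq C\big(\|\nabla U\|_2+\|U\|_q\big).
\end{equation}
If $\phi\in H^1(Z)$ has zero mean in $s$ for almost every $y$, then for all $a>0$
\begin{equation}\label{thin}
\|\phi\|_p^2\leq C\big(a^{-1/2}\big)^{2-n+\frac{2n}p}\int_Z\big(|\nabla_y\phi|^2+a\phi_s^2\big).
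\end{equation}
\end{Lem}

\begin{proof}
The first inequality is that of Gagliardo and Nirenberg. The second follows by interpolating $L^2$ between $L^q$ and $L^p$ and using Young's inequality. For $a=1$, \eqref{thin} follows from the Sobolev inequality and the Poincar\'e inequality in $s$. The general case is obtained by applying this to $\phi(a^{-1/2}y,s)$.
\end{proof}

\begin{Lem}\label{fiber}
Let $\psi(t)=\frac{1-t^2}2+\frac{t^\mu-1}\mu$. Then $\psi(t)\geq c(t-1)^2$ for $t\geq0$, and for $u\in Y$
\begin{equation}\label{fib}
V(tu)\leq V(u)-\psi(t)A(u)+\frac{t^\mu-1}\mu P(u).
\end{equation}
Moreover $V_*>0$, and if $V(t_1u)<0$, then $\max_{0\leq t\leq t_1}V(tu)\geq V_*$.
\end{Lem}

\begin{proof}
The bound on $\psi$ follows from $\psi(1)=0$, $\psi'(t)=t^{\mu-1}-t$ and $\mu>2$. Next,
\[
\frac d{dt}V(tu)=t\int\big(|\nabla u|^2+mu^2\big)+t^{q-1}\int u^q-\int uf(tu).
\]
Recall that $q<2$ and that $\tau^{1-\mu}f(\tau)$ is nondecreasing. So this derivative is at most $tA(u)-t^{\mu-1}(A(u)-P(u))$ for $t\geq1$, and at least this quantity for $t\leq1$. Integration between $1$ and $t$ gives \eqref{fib}.

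If $A(u)=\rho'<1$, then $V(u)\geq\rho'/2-C(\rho')^{p/2}$ by \eqref{sob}. Every ray meets $\{A=\rho'\}$, so taking $\rho'$ small shows that $V_*>0$. Finally, for $u\neq0$ the function $t^{-1}\frac d{dt}V(tu)$ is strictly decreasing. Hence $V(tu)$ first increases and then decreases, and its maximum is attained before it becomes negative.
\end{proof}

Let $\mathcal S$ be the set of functions $U\in C^2_c(Z)$, $U\geq0$, $U\not\equiv0$, such that $\{U>0\}$ is connected and
\[
-\Delta_yU-a(v)U_{ss}=g(U)\quad\text{in }Z
\]
for some $v\in K$. We call a half-space $H$ \emph{strict} for $U$ if $U<U\circ\sigma_H$ in $H\cap\{U>0\}$. In that case $U\leq U\circ\sigma_H$ in $H$, and $U\not\equiv U\circ\sigma_H$.

\begin{Lem}\label{reflect}
Let $U\in\mathcal S$.
\begin{enumerate}
\item[(i)] If $U\leq U\circ\sigma_H$ in $H$, then either $H$ is strict for $U$, or $U\equiv U\circ\sigma_H$.
\item[(ii)] Let $U_j\in\mathcal S$ have supports in a fixed compact set and converge uniformly to $U$. Let $H$ be strict for $U$, and let $H_j$ be half-spaces of the same form whose parameters $\lambda_j$ converge to that of $H$. Then $H_j$ is strict for $U_j$ when $j$ is large.
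\end{enumerate}
\end{Lem}

\begin{proof}
(i) Let $\phi=U\circ\sigma_H-U$. Near any point where $U=U\circ\sigma_H>0$, the function $\phi$ solves a linear elliptic equation with bounded coefficients, because $g\in C^1(0,\infty)$. Let $S$ be the set of points of $\{U>0\}$ near which $\phi$ vanishes identically. It is open and invariant under $\sigma_H$. If $H$ is not strict, then $S\neq\emptyset$ by the strong maximum principle.

We check that $S$ is closed in $\{U>0\}$. Let $z\in\overline S$ with $U(z)>0$. By symmetry we may assume $z\in\overline H$. For a small ball $B$ about $z$, the set $B\cap H$ is connected and contains points of $S$. By the strong maximum principle, $\phi=0$ in $B\cap H$. If $z\in\pa H$, then $\phi=0$ in all of $B$ by oddness. In both cases $z\in S$. By connectedness $S=\{U>0\}$, and so $\phi\equiv0$.

(ii) Let $\phi_j=(U_j-U_j\circ\sigma_{H_j})_+$ in $H_j$, and $\phi_j=0$ elsewhere. Put $E_j=\{\phi_j>0,\ U_j>\tau_0\}$. As $H$ is strict for $U$, each point outside $\pa H$ belongs to only finitely many $E_j$. Hence $|E_j|\to0$. Subtract the equations for $U_j$ and $U_j\circ\sigma_{H_j}$, and test with $\phi_j$. By \eqref{small}, \eqref{onesided}, and the Sobolev and Poincar\'e inequalities,
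\[
c\int|\nabla\phi_j|^2\leq\int\big(g(U_j)-g(U_j\circ\sigma_{H_j})\big)\phi_j\leq C\int_{E_j}\phi_j^2\leq C|E_j|^{1-\frac2p}\int|\nabla\phi_j|^2 .
\]
So $\phi_j=0$ for large $j$. Also $U_j\not\equiv U_j\circ\sigma_{H_j}$ for large $j$, since $U\not\equiv U\circ\sigma_H$. Now apply (i).
\end{proof}

\end{document}
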